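\documentclass[prb,onecolumn,letterpaper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\openone}

\begin{document}

\title{Dynamics of entanglement in many decohering qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bell pair whose qubits dephase independently at rate $\Gamma$ loses entanglement of formation at the initial rate $2\Gamma/\ln 2$, and no other two-qubit state retains more. We show that for many qubits the optimal constant is $1/\ln 2$, and that the optimal entanglement per pair follows the Bell-pair curve at exactly half speed for all times. This is a special case of a formula for a random state of $n$ sites under an arbitrary single-site noise channel. While the coherent information of the channel is positive, the entanglement of formation across every cut equals, up to $o(n)$, the size of the smaller side times the entanglement cost of the Choi state of the channel. For qubits this cost is given by Wootters's formula, and no initial state does better. Noise on both sides of a cut is then no more harmful than noise on one side. Once the coherent information is negative, the entanglement of formation of a random state is exponentially small.
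\end{abstract}

\maketitle

\section{Introduction}

Qubits are now operated in large registers, in which each qubit is exposed to its own environment. The decoherence of a single qubit is described by a few measurable rates. It is much harder to say how these rates limit the entanglement of the register, because the entanglement of a mixed state is defined by an optimization over all of its decompositions.

Aji and Moore~\cite{AM} studied this question for one pair. If two uncoupled qubits start in a Bell state and each dephases at rate $\Gamma$, their entanglement of formation is $W(e^{-2\Gamma t})$, where
\begin{equation}
W(x)=h\!\left(\frac{1+\sqrt{1-x^2}}{2}\right)
\end{equation}
is Wootters's function~\cite{Woot} and $h$ is the binary entropy. The initial decay rate is $2\Gamma/\ln2$, the factor $2$ arising because both baths contribute. They left the case of many qubits open. The single pair has since been treated in detail~\cite{YE,Konrad,Fil,Review}. In particular, the factorization law of Konrad \emph{et al.}~\cite{Konrad} shows that no two-qubit state beats $W(e^{-2\Gamma t})$.

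With $N$ qubits on each side there is more freedom. Independent pairs retain $W(e^{-2\Gamma t})$ per pair, and error correction secures the quantum capacity $1-h[(1-e^{-\Gamma t})/2]$~\cite{DS}. An upper bound $W(e^{-\Gamma t})$ follows by switching off the baths on one side, which leaves the problem solved by Berta \emph{et al.}~\cite{Berta}. This bound exceeds both lower bounds at every $0<t<\infty$. To our knowledge the gap has not been closed.

In this paper we prove that the upper bound is attained as $N\to\infty$, and by almost every initial state. More generally, let each of $n$ qubits in a Haar-random state pass through a channel with Choi state $J$, and cut the register into parts of sizes $n_A$ and $n_B$. We find
\begin{equation}\label{main}
E_F=\begin{cases}\min(n_A,n_B)\,W(C(J))+o(n), & I>0,\\[2pt] \text{exponentially small in } n, & I<0,\end{cases}
\end{equation}
where $C$ is the concurrence and $I$ is the coherent information of the channel for a maximally mixed input. For dephasing, $I>0$ at all times. The result extends to sites of any dimension, and to registers of which a part is discarded.

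Random states have been studied from several related directions. Page~\cite{Page} found their entanglement without noise. Hayden, Leung and Winter~\cite{HLW} found the entanglement of formation after a subsystem is traced out, and Mori and Yoshida~\cite{MY} recently found the relative entropy of entanglement in the same setting. Under general noise, Tiersch, de Melo and Buchleitner~\cite{Tiersch} proved that Lipschitz entanglement measures concentrate around a typical trajectory, without determining that trajectory. The negativity of noisy random states was studied numerically in Ref.~\cite{Aolita}, and the hashing threshold of Haar-random codes in Ref.~\cite{Sommers}. Equation~(\ref{main}) gives the typical trajectory for the entanglement of formation.

Section II describes the model, and Section III collects the facts about entanglement that we use. Section IV contains the central estimate, which shows that a joint measurement of all the baths gains nothing, to leading order, over a measurement of the baths on one side. Section V states and proves the results and applies them to Bloch-Redfield dynamics.

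\section{The Model}

We consider uncoupled qubits with independent baths,
\begin{equation}
H=\sum_{i=1}^n\left(H_q^{(i)}+H_{bath}^{(i)}+H_{q-bath}^{(i)}\right).
\end{equation}
In the secular Bloch-Redfield approximation each qubit evolves under a channel $\Lambda_t$. In the energy basis and the rotating frame, $\Lambda_t$ multiplies the off-diagonal elements by $q$, takes $|0\rangle$ to $|1\rangle$ with probability $fp$, and takes $|1\rangle$ to $|0\rangle$ with probability $(1-f)p$. Here
\begin{equation}\label{BR}
q=e^{-t/T_2},\qquad p=1-e^{-t/T_1},\qquad T_2\le 2T_1,
\end{equation}
and $f$ is the equilibrium excited population. The solvable limit of Ref.~\cite{AM} is $T_1=\infty$, $1/T_2=\Gamma$.

Our argument does not depend on this form. We therefore let $\Lambda$ be any channel on a $d$-level system, and put $D=d^n$. With $\Phi$ a maximally entangled state, $S$ the von Neumann entropy and $\log=\log_2$, define
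\begin{equation}
J=(\Lambda\otimes\id)(\Phi),\qquad \omega=\Lambda(\one/d),\qquad s=S(\omega),\qquad s_E=S(J),\qquad I=s-s_E .
\end{equation}
Let $V_1$ be a Stinespring isometry of $\Lambda$. For the input $\one/d$ it leaves the environment in a state $\omega_E$ of entropy $s_E$.

The sites are divided into two blocks $A$ and $B$ and a discarded remainder $Z$, which may be empty. Block $X$ has $n_X$ sites and dimension $D_X=d^{n_X}$. An initial state $\varrho_0$ evolves into $\rho_{AB}=\Tr_Z\Lambda^{\otimes n}(\varrho_0)$. The two parameters that matter are
\begin{equation}
m=\min(n_A,n_B),\qquad \Delta=(n_A+n_B)\,I-n_Z\log d .
\end{equation}

\section{Entanglement}

The entanglement of formation $E_F(\rho)$ is the least average entanglement entropy of a pure-state decomposition of $\rho$. The entanglement cost is $E_C(\rho)=\lim_{b\to\infty}E_F(\rho^{\otimes b})/b$~\cite{HHT}. We write $\mathcal E=E_C(J)$, and use the fidelity $F(\rho,\tau)=\|\sqrt\rho\sqrt\tau\|_1$. The following published results are needed.

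\begin{itemize}
\item[(E1)] For every two-qubit state, $E_F=W(C)$~\cite{Woot} and $E_C=E_F$~\cite{Dong}. For dephased Bell states the second equality goes back to Ref.~\cite{VDC}.
\item[(E2)] For a qubit channel and a pure two-qubit state $\chi$, $C[(\Lambda\otimes\id)(\chi)]=C(J)C(\chi)$. If both qubits of any state pass through $\Lambda$, the final concurrence is at most $C(J)^2$~\cite{Konrad}.
\item[(E3)] (Exponential strong converse~\cite{Wyd,Schmitt}.) For every bipartite $\rho$ and $0\le R<E_C(\rho)$ there are $K<\infty$ and $\gamma>0$ with the following property. For every $b$, any state prepared by local operations and classical communication (LOCC) from a maximally entangled state of rank at most $2^{bR}$ has fidelity at most $K2^{-\gamma b}$ with $\rho^{\otimes b}$.
\item[(E4)] If $\frac12\|\rho-\tau\|_1\le x\le1$ and $y=\sqrt{x(2-x)}$, then $|E_F(\rho)-E_F(\tau)|\le y\log D_A+(1+y)h[y/(1+y)]$~\cite{Winter}.
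\end{itemize}

We identify a vector in $A\otimes B$ with its coefficient matrix $M$. Besides the Hilbert-Schmidt norm $\|M\|_2$ and the operator norm $\|M\|_\infty$, we use the norm
\begin{equation}
\|M\|_{(r)}=\max_{P}\|PM\|_2 ,
\end{equation}
where $P$ runs over projectors of rank at most $r$. Its square is the sum of the $r$ largest squared Schmidt coefficients. For a vector $\Theta\in A\otimes B\otimes E$, define
\begin{equation}\label{Fr}
F_r(\Theta)=\sup\Big(\sum_x\big\|\langle e_x|\Theta\rangle\big\|_{(r)}^2\Big)^{1/2},
\end{equation}
where the supremum is over finite families of vectors in $E$ with $\sum_x|e_x\rangle\langle e_x|=\one$. This is a norm, and $F_r(\Theta)\le\|\Theta\|$. If $\Theta$ purifies $\rho$, the vectors $M_x=\langle e_x|\Theta\rangle$ run over all pure-state decompositions of $\rho$. The next lemma is essentially due to Buscemi and Datta~\cite{BD}.

\begin{lemma}\label{fid}
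Let $\Theta$ purify $\rho$. Then $F_r(\Theta)$ is the largest fidelity with $\rho$ that LOCC can reach from a maximally entangled state of rank $r$, and
\begin{equation}\label{EFlow}
E_F(\rho)\ge\big[1-F_r(\Theta)^2\big]\log r .
\end{equation}
\end{lemma}

\begin{proof}
The reachable states are the mixtures $\tau=\sum_x|\phi_x\rangle\langle\phi_x|$ of vectors of Schmidt rank at most $r$~\cite{TH}. For such a mixture, Uhlmann's theorem supplies a measurement on $E$ with
\[
F(\rho,\tau)=\Big|\sum_x\langle\phi_x|M_x\rangle\Big|\le\sum_x\|\phi_x\|\,\|M_x\|_{(r)}\le F_r(\Theta).
\]
Conversely, given a measurement, truncate each $M_x$ to its $r$ largest Schmidt coefficients and normalize the resulting mixture. By Uhlmann's theorem its fidelity with $\rho$ is at least $(\sum_x\|M_x\|_{(r)}^2)^{1/2}$.

For Eq.~(\ref{EFlow}), note that all eigenvalues of a density matrix after the $r$ largest are at most $1/r$. A unit vector $M$ therefore has entanglement entropy at least $(1-\|M\|_{(r)}^2)\log r$. Average this over a decomposition.
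\end{proof}

Upper bounds come from measuring the baths of one block in small groups. The argument is the one used for channels in Ref.~\cite{Berta}.

\begin{lemma}\label{upper}
Let $\varrho_0$ be arbitrary. Split $A$ into groups $A_1,\dots,A_L$, and let $\chi_l$ purify the marginal of $\varrho_0$ on $A_l$. Then
\[
E_F(\rho_{AB})\le\sum_l E_F\big[(\Lambda^{\otimes |A_l|}\otimes\id)(\chi_l)\big].
\]
\end{lemma}

\begin{proof}
Let $\chi$ purify the marginal on $A$. The state $\rho_{AB}$ is obtained from $(\Lambda^{\otimes n_A}\otimes\id)(\chi)$ by a channel on the purifying system, which cannot increase $E_F$. For each $l$, choose Kraus operators of $\Lambda^{\otimes|A_l|}$, labeled by $x_l$, that realize an optimal decomposition in the $l$th term. Their tensor products decompose $(\Lambda^{\otimes n_A}\otimes\id)(\chi)$ into pure states. The average entanglement is
\[
S(A|x_1\cdots x_L)\le\sum_lS(A_l|x_1\cdots x_L)\le\sum_lS(A_l|x_l),
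\]
and the last sum is the stated bound.
\end{proof}

\section{Time Evolution of a Random State}

A Haar-random state is $\psi=g/\|g\|$, where $g\in\mathbb C^D$ has independent standard complex Gaussian entries, $\Ex|g_i|^2=1$. The direction $\psi$ is independent of the length $\|g\|$. Put $V_X=V_1^{\otimes n_X}$ and $V=V_A\otimes V_B\otimes\one_Z$. Counting $Z$ as part of the environment, $V\psi$ purifies $\rho_{AB}$. We also write $\Theta=Vg/\sqrt D$.

We use three standard facts, in which $c_0,c_1,\dots$ are universal constants.

\begin{itemize}
\item[(G1)] (Concentration~\cite{LT,AS}.) If $\varphi$ is $L$-Lipschitz on the unit sphere of $\mathbb C^D$, then $\Pr[\varphi(\psi)>\Ex\varphi+x]\le2e^{-c_0Dx^2/L^2}$. If $\varphi_1,\dots,\varphi_N$ are $L$-Lipschitz on $\mathbb C^D$, then $\Ex\max_i\varphi_i(g)\le\max_i\Ex\varphi_i(g)+L\sqrt{2\ln N}$.
\item[(G2)] (Matrix Gaussian series~\cite{Tropp}.) Let $Y=\sum_ig_iY_i$ with fixed $d_1\times d_2$ matrices $Y_i$. If $\Ex YY^\dagger\le\sigma^2\one$ and $\Ex Y^\dagger Y\le\sigma^2\one$, then $\Ex\|Y\|_\infty\le\sigma\sqrt{2\ln(d_1+d_2)}$.
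\item[(G3)] (Dual Sudakov inequality~\cite{PT,LT}.) Let $\|\cdot\|_*$ be a seminorm on $\mathbb C^k$ whose mean on a standard Gaussian vector is at most $\ell$. For each $x>0$, the Euclidean unit ball contains a set of at most $\exp(c_1\ell^2/x^2)$ points that approximates every point of the ball to within $x$ in $\|\cdot\|_*$.
\end{itemize}

We also use typical subspaces, with a width $\delta>0$ to be chosen later. For $\tau=\omega$ or $\omega_E$ and $b\le n$, the typical subspace of $\tau^{\otimes b}$ is spanned by the eigenvectors with eigenvalues between $2^{-bS(\tau)-\delta n}$ and $2^{-bS(\tau)+\delta n}$. Its dimension is at most $2^{bS(\tau)+\delta n}$. By Hoeffding's inequality its weight is at least $1-\xi$, where
\begin{equation}\label{xi}
\xi=2^{1-c_\Lambda\delta^2n}
\end{equation}
and $c_\Lambda>0$ depends only on the channel.

\subsection{Truncating the baths}

For $X=A,B$, let $\Psi_X$ be the purification of $J^{\otimes n_X}$ obtained by applying $V_X$ to half of a maximally entangled state. In Sections IV\,A--C we assume that
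\begin{equation}\label{hyp}
F_r(\Psi_A)\le\eta,\qquad F_r(\Psi_B)\le\eta
\end{equation}
for some $r$ and $\eta>0$. Here $F_r$ refers to the cut between the channel outputs and the reference. For a vector $e$ in the environment of $X$, the coefficient matrix of $\langle e|\Psi_X\rangle$ is
\[
V_e=(\one\otimes\langle e|)V_X/\sqrt{D_X},\qquad\text{with}\qquad \|V_e\|_2^2=\langle e|\omega_E^{\otimes n_X}|e\rangle .
\]
Let $P_X$ project onto the typical subspace of $\omega^{\otimes n_X}$, and put $\lambda_X=2^{-n_Xs_E+\delta n}$ and $\mu_X=2^{-n_Xs+\delta n}$.

\begin{lemma}\label{trunc}
There are $k_X\le2^{n_Xs_E+\delta n}$ orthonormal environment vectors $e_i$ such that the operators $K_i=P_XV_{e_i}$ and $K_u=\sum_iu_iK_i$ satisfy, for all $u\in\mathbb C^{k_X}$,
\begin{align}
\|K_u\|_2^2&\le\lambda_X\|u\|^2, & \|K_u\|_{(r)}^2&\le\eta\lambda_X\|u\|^2,\label{K1}\\
\sum_iK_i^\dagger K_i&\le\one/D_X, & \sum_iK_iK_i^\dagger&\le\mu_X\one,\label{K2}
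\end{align}
and $\sum_i\|K_i\|_2^2\ge1-\eta-2\xi$.
\end{lemma}

\begin{proof}
Call a unit vector $e$ in the typical subspace of $\omega_E^{\otimes n_X}$ \emph{bad} if $\|V_e\|_{(r)}^2>\eta\|V_e\|_2^2$. Take a maximal orthonormal family of bad vectors $e'_j$. It extends to a basis of the environment, so Eqs.~(\ref{Fr}) and (\ref{hyp}) give
\[
\eta\sum_j\|V_{e'_j}\|_2^2\le\sum_j\|V_{e'_j}\|_{(r)}^2\le\eta^2 .
\]
The family thus has weight at most $\eta$ in $\omega_E^{\otimes n_X}$.

Let the $e_i$ be an orthonormal basis of its orthogonal complement within the typical subspace. By maximality their span contains no bad vector. Since $P_X$ increases neither norm, Eq.~(\ref{K1}) follows. A sum over a complete basis of the environment gives $\sum V_e^\dagger V_e=\one/D_X$ and $\sum V_eV_e^\dagger=\omega^{\otimes n_X}$, which implies Eq.~(\ref{K2}). Finally, restricting the environment removes weight at most $\eta+\xi$ from $\Psi_X$, and $P_X$ removes at most $\xi$.
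\end{proof}

For the discarded block take $K_i=\langle i|/\sqrt{D_Z}$, with $k_Z=D_Z$, $\lambda_Z=1/D_Z$ and $\mu_Z=1$. Equation~(\ref{K2}) and the first bound of Eq.~(\ref{K1}) then hold for $Z$ as well. Let $T_\alpha$, $\alpha=1,\dots,k$, be the products $K_i^A\otimes K_j^B\otimes K_l^Z$, and write $T_u=\sum_\alpha u_\alpha T_\alpha$. With $k=k_Ak_Bk_Z$, $\lambda=\lambda_A\lambda_B\lambda_Z$ and $\mu=\mu_A\mu_B$, we have
\begin{equation}\label{count}
k\lambda\le2^{4\delta n},\qquad k\mu\le2^{-\Delta+4\delta n},\qquad
\sum_\alpha T_\alpha^\dagger T_\alpha\le\mu\one,\qquad\sum_\alpha T_\alpha T_\alpha^\dagger\le\mu\one .
\end{equation}
The third bound uses $1/D\le\mu$, which holds because $s\le\log d$.

The truncated vector $\Theta'=\sum_\alpha T_\alpha g\otimes|\alpha\rangle$ is an orthogonal projection of $\Theta$. Hence
\begin{equation}\label{loss}
\Ex\|\Theta-\Theta'\|^2=1-\sum_\alpha\|T_\alpha\|_2^2\le2\eta+4\xi .
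\end{equation}
In any measurement of the environment, the projections of the $e_x$ onto the span of the $|\alpha\rangle$ have squared lengths summing to $k$. Therefore
\begin{equation}\label{red}
F_r(\Theta')\le\sqrt k\,\sup_{\|u\|\le1}\|T_ug\|_{(r)} .
\end{equation}
As in Ref.~\cite{HLW}, the task is now to control every vector in a random subspace. In our case the vectors $T_ug$ are not isotropic, and their distribution depends on $u$.

\subsection{A fixed measurement outcome}

\begin{lemma}\label{fixed}
For each $u$ with $\|u\|\le1$, $\;\Ex\|T_ug\|_{(r)}\le a$, where $a=\big(2+\sqrt{2\ln2D}\,\big)\sqrt{\eta\lambda}$.
\end{lemma}

\begin{proof}
Regard $M=T_ug$ as a $D_A\times D_B$ matrix, so that $\Ex MM^\dagger=\Tr_BT_uT_u^\dagger$. By Eq.~(\ref{K1}), the Gram matrix of the operators $K^B_j\otimes K^Z_l$ has eigenvalues $\theta_\nu\le\lambda_B\lambda_Z$. Diagonalizing it, we can write
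\[
T_u=\sum_\nu K^A_{u_\nu}\otimes L_\nu,\qquad \Tr L_\nu L_{\nu'}^\dagger=\theta_\nu\delta_{\nu\nu'},\qquad\sum_\nu\|u_\nu\|^2=\|u\|^2 .
\]
Then $\Ex MM^\dagger=\sum_\nu\theta_\nu K^A_{u_\nu}K^{A\dagger}_{u_\nu}$. For any projector $P$ of rank at most $r$,
\[
\Tr\big(P\,\Ex MM^\dagger\big)\le\sum_\nu\theta_\nu\|K^A_{u_\nu}\|_{(r)}^2\le\eta\lambda .
\]
The $r$ largest eigenvalues of $\Ex MM^\dagger$ thus sum to at most $\eta\lambda$, and every other eigenvalue is at most $\eta\lambda/r$. Exchanging $A$ and $B$ gives the same statement for $\Ex M^\dagger M$.

Let $P$ and $Q$ project onto the $r$ leading eigenvectors of these two matrices, and split
\[
M=PM+(\one-P)MQ+Y,\qquad Y=(\one-P)M(\one-Q).
\]
Each of the first two terms has mean squared Hilbert-Schmidt norm at most $\eta\lambda$. The third obeys the hypothesis of (G2) with $\sigma^2=\eta\lambda/r$, so
$\Ex\|Y\|_{(r)}\le\sqrt r\,\Ex\|Y\|_\infty\le\sqrt{2\eta\lambda\ln2D}$.
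\end{proof}

\subsection{All measurement outcomes}

The optimal decomposition may depend on the initial state, so we need a bound that holds for all $u$ at once. We use chaining, a standard method for Gaussian processes~\cite{LT,Latala}. The distance between two outcomes $u,u'$ is measured by the operator norm of $T_{u-u'}$, viewed as a map from the input space to $A\otimes B$.

\begin{lemma}\label{chain}
$\displaystyle \Ex\sup_{\|u\|\le1}\|T_ug\|_{(r)}\le c_2(\log D)^{3/2}\big(\sqrt{\eta\lambda}+\sqrt\mu\,\big)$.
\end{lemma}

\begin{proof}
Put $\|u\|_*=\|T_u\|_\infty$ and $\ell=\sqrt{2\mu\ln2D}$. By Eq.~(\ref{count}) and (G2), the Gaussian mean of $\|\cdot\|_*$ is at most $\ell$. By Eq.~(\ref{count}) and the Cauchy-Schwarz inequality, $\|u\|_*\le\ell$ on the unit ball.

Let $\mathcal N_0=\{0\}$. For $j\ge1$, (G3) gives a subset $\mathcal N_j$ of the unit ball, with $\ln|\mathcal N_j|\le c_14^j$, that approximates the ball to within $2^{-j}\ell$ in $\|\cdot\|_*$. Let $u^{(j)}\in\mathcal N_j$ be the approximation to $u$. With $j_0=\lceil\log D\rceil$,
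\[
u=\sum_{j=1}^{j_0}\big(u^{(j)}-u^{(j-1)}\big)+\big(u-u^{(j_0)}\big).
\]

As $u$ varies, the $j$th difference $v$ takes at most $\exp(2c_14^j)$ values. Each has $\|v\|\le2$ and $\|v\|_*\le3\cdot2^{-j}\ell$. The function $g\mapsto\|T_vg\|_{(r)}$ is Lipschitz with constant $\|v\|_*$, and by Lemma~\ref{fixed} its mean is at most $2a$. Hence (G1) gives
\[
\Ex\max_v\|T_vg\|_{(r)}\le2a+3\cdot2^{-j}\ell\sqrt{4c_14^j}=2a+6\sqrt{c_1}\,\ell ,
\]
independently of $j$. The remainder $u-u^{(j_0)}$ contributes at most $2^{-j_0}\ell\,\Ex\|g\|\le\ell$. Summing with the triangle inequality gives the bound $j_0(2a+6\sqrt{c_1}\,\ell)+\ell$, which has the stated form.
\end{proof}

Now $F_r(\Theta)\le F_r(\Theta')+\|\Theta-\Theta'\|$. Also $\Ex F_r(\Theta)=\Ex F_r(V\psi)\,\Ex\|g\|/\sqrt D$, and $\Ex\|g\|\ge\sum_i\Ex|g_i|/\sqrt D\ge\sqrt D/2$. Equations~(\ref{count})--(\ref{red}) and Lemma~\ref{chain} therefore yield our central estimate,
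\begin{equation}\label{central}
\Ex F_r(V\psi)\le2\sqrt{2\eta+4\xi}+2c_2(\log D)^{3/2}\,2^{2\delta n}\big(\sqrt\eta+2^{-\Delta/2}\big).
\end{equation}

\subsection{Strong noise}

For $\Delta<0$ a second-moment calculation, of the kind used in decoupling~\cite{HHWY}, is enough. Assumption~(\ref{hyp}) is not needed here. Treat $AB$ as a single block of $b=n_A+n_B$ sites. Define $T_\alpha$ and $\Theta'$ as before, but keep the whole typical subspace of the environment. Then $\Ex\|\Theta-\Theta'\|^2\le2\xi$.

Let $\rho(g)$ and $\rho'(g)=\sum_\alpha T_\alpha gg^\dagger T_\alpha^\dagger$ be the reductions of $\Theta$ and $\Theta'$ to $AB$. We have $\Ex\rho(g)=\omega^{\otimes b}$ and
\[
\Ex\|\rho(g)-\rho'(g)\|_1\le2\,\Ex\big(\|\Theta\|\,\|\Theta-\Theta'\|\big)\le2\sqrt{2\xi}.
\]
The Gram matrix of the $T_\alpha$ has trace at most $1$ and eigenvalues at most $2^{-bs_E+\delta n}/D_Z$. By Wick's theorem,
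\[
\Ex\|\rho'-\Ex\rho'\|_2^2=\sum_{\alpha,\beta}|\Tr T_\alpha^\dagger T_\beta|^2\le2^{-bs_E+\delta n}/D_Z .
\]
Since $\rho'$ is supported on a fixed subspace of dimension at most $2^{bs+\delta n}$, it follows that $\Ex\|\rho'-\Ex\rho'\|_1\le2^{\Delta/2+\delta n}$. Finally, $\rho_{AB}$ is the average of $\rho(g)$ over $\|g\|$ at fixed $\psi$. Jensen's inequality and the triangle inequality give
\begin{equation}\label{dec}
\Ex\|\rho_{AB}-\omega^{\otimes b}\|_1\le2^{\Delta/2+\delta n}+4\sqrt{2\xi}.
\end{equation}

\section{Entanglement Dynamics}

\subsection{General noise}

\begin{theorem}\label{T1}
Fix a channel $\Lambda$ on a $d$-level system and $\varepsilon>0$. There is $\kappa>0$ such that, for all sufficiently large $n$, a Haar-random initial state has the following properties with probability at least $1-\exp(-2^{n/2})$, simultaneously for all disjoint blocks $A,B$.
\begin{itemize}
\item[(i)] If $\Delta\ge\varepsilon n$, then
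\[
\big|E_F(\rho_{AB})-m\,E_C(J)\big|\le\varepsilon n .
\]
Moreover, any state prepared by LOCC from a maximally entangled state of fewer than $mE_C(J)-\varepsilon n$ ebits has fidelity at most $2^{-\kappa n}$ with $\rho_{AB}$.
\item[(ii)] If $\Delta\le-\varepsilon n$, then $E_F(\rho_{AB})\le2^{-\kappa n}$.
\end{itemize}
For qubits, $E_C(J)=W(C(J))$.
\end{theorem}

\begin{proof}
All constants below depend only on $\Lambda$ and $\varepsilon$, and $n$ is taken large.

\emph{Lower bound in (i).} We may assume $m\mathcal E>\varepsilon n$, since otherwise there is nothing to prove. Then $\mathcal E>2\varepsilon$ and $m>\varepsilon n/\log d$. Put $R=\mathcal E-\varepsilon$ and $r=\lfloor2^{mR}\rfloor$. For $X=A,B$ we have $\log r\le n_XR$. By (E3) and Lemma~\ref{fid}, $F_r(\Psi_X)\le K2^{-\gamma n_X}$. Thus Eq.~(\ref{hyp}) holds with $\eta=2^{-\gamma'n}$, where $\gamma'=\gamma\varepsilon/(2\log d)$.

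The constant $\gamma'$ does not depend on $\delta$, so we may now choose $\delta=\min(\gamma',\varepsilon)/8$. Every term of Eq.~(\ref{central}) is then exponentially small. Hence $\Ex F_r(V\psi)\le\frac12 2^{-\kappa n}$ for some $0<\kappa\le1/8$. The function $\psi\mapsto F_r(V\psi)$ is $1$-Lipschitz and $D\ge2^n$. By (G1), $F_r(V\psi)\le2^{-\kappa n}$ except with probability $2\exp(-c_02^{3n/4}/4)$. Since $m\le n/2$, we have $\log r\ge m\mathcal E-\varepsilon n/2-1$. Lemma~\ref{fid} now gives both the lower bound on $E_F$ and the statement about fidelity.

\emph{Upper bound in (i).} Fix $b$ with $E_F(J^{\otimes b})\le b(\mathcal E+\varepsilon/4)$. By (E4) there is $x>0$ such that $E_F[(\Lambda^{\otimes b}\otimes\id)(\chi)]\le b(\mathcal E+\varepsilon/2)$ whenever the input marginal of the pure state $\chi$ is within $x$ of $\one/d^b$ in trace norm. For a given set of $b$ sites, the mean trace-norm distance of the marginal of $\psi$ from $\one/d^b$ is at most $d^{\,b-n/2}$~\cite{AS}. By (G1), that distance exceeds $x$ with probability at most $2\exp(-c_0Dx^2/16)$.

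Suppose that this happens for none of the at most $n^b$ sets. Apply Lemma~\ref{upper} to the smaller block, split into groups of $b$ sites and a remainder. This gives
\[
E_F(\rho_{AB})\le m(\mathcal E+\varepsilon/2)+b\log d\le m\mathcal E+\varepsilon n .
\]

\emph{Part (ii).} With $\delta=\varepsilon/4$, the right side of Eq.~(\ref{dec}) is exponentially small. The trace-norm distance is $2$-Lipschitz in $\psi$. By (G1), it is at most $2^{-\kappa'n}$ for some $0<\kappa'\le1/8$, except with probability $2\exp(-c_02^{3n/4}/16)$. The state $\omega^{\otimes(n_A+n_B)}$ is a product, so (E4) gives (ii) after decreasing $\kappa$.

There are at most $3^n$ choices of $A$ and $B$, and a union bound gives the stated probability. The last assertion is (E1).
\end{proof}

For qubits the typical value is also the largest possible one.

\begin{theorem}\label{T2}
Let $\Lambda$ be a qubit channel. Every initial state satisfies $E_F(\rho_{AB})\le m\,W(C(J))$. If $I>0$, then for $N$ qubits on each side
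\begin{equation}\label{opt}
E_{\max}\equiv\lim_{N\to\infty}\frac1N\max_{\varrho_0}E_F\big[(\Lambda^{\otimes N}\otimes\Lambda^{\otimes N})(\varrho_0)\big]=W(C(J)).
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{upper} to the smaller block, with groups of one qubit. By (E1), (E2) and the monotonicity of $W$, each term is at most $W(C(J))$. For $n=2N$ and empty $Z$ we have $\Delta=nI$. Theorem~\ref{T1}(i) then applies for every $\varepsilon\le I$, and shows that the bound is attained in the limit.
\end{proof}

The upper bound in Theorem~\ref{T2} is the one-sided bound of Ref.~\cite{Berta}. The new point is that it is attained with noise on both sides. By (E2), independent pairs in arbitrary states retain at most $W(C(J)^2)$ each. This is strictly smaller whenever $0<C(J)<1$.

\subsection{Pure dephasing}

For $T_1=\infty$ and $q=e^{-\Gamma t}$ we have $C(J)=q$ and $I=1-h[(1-q)/2]$. The latter is positive at every finite time, so
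\begin{equation}\label{half}
E_{\max}(t)=W(e^{-\Gamma t})\qquad\text{for all }t\ge0 .
\end{equation}
This is the curve of Ref.~\cite{AM} with $t$ replaced by $t/2$. Since $W'(1)=1/\ln2$, and $W(x)\simeq(x^2/4)\log(1/x^2)$ for small $x$,
\begin{equation}
E_{\max}(t)=1-\frac{\Gamma t}{\ln2}+O(t^2)\quad(t\to0),\qquad
E_{\max}(t)\simeq\frac{\Gamma t}{2\ln2}\,e^{-2\Gamma t}\quad(t\to\infty).
\end{equation}
The limit $N\to\infty$ is taken first. For a Bell pair the corresponding expressions are $1-2\Gamma t/\ln2$ and $(\Gamma t/\ln2)e^{-4\Gamma t}$. Both the initial rate and the long-time exponent are halved, and Theorem~\ref{T2} shows that neither can be lowered further. At $q=1/2$, for example, the closed forms give $0.118$ ebits per pair for Bell pairs, $0.189$ for error correction at capacity, and $0.355$ for Eq.~(\ref{half}).

A single random state serves for all times. Its entanglement of formation is nonincreasing in $t$, because further local noise cannot increase it. The limiting curve is continuous and tends to zero. Applying Theorem~\ref{T1} at finitely many times therefore gives convergence uniformly in $t$.

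\subsection{Relaxation and dephasing}

For the full channel of Eq.~(\ref{BR}), in the basis (reference, output),
\begin{equation}
J=\frac12\begin{pmatrix}1-fp&0&0&q\\0&fp&0&0\\0&0&(1-f)p&0\\q&0&0&1-(1-f)p\end{pmatrix},
\qquad C(J)=\max\big\{0,\;q-p\sqrt{f(1-f)}\big\}.
\end{equation}
The entropy $s_E$ is that of the four eigenvalues
\[
\tfrac12fp,\qquad\tfrac12(1-f)p,\qquad\tfrac12\Big[1-\tfrac p2\pm\sqrt{q^2+(1-2f)^2p^2/4}\,\Big],
\]
and $s=h\{[1-(1-2f)p]/2\}$. The coherent information $I$ starts at $1$ and is nonincreasing in $t$, by data processing. Let $t_*$ be the first time at which it vanishes. For $t<t_*$, both the typical and the optimal entanglement per pair equal
\begin{equation}
W\Big(e^{-t/T_2}-\big(1-e^{-t/T_1}\big)\sqrt{f(1-f)}\Big).
\end{equation}
The optimal initial decay rate is therefore
\begin{equation}
\frac1{\ln2}\left(\frac1{T_2}+\frac{\sqrt{f(1-f)}}{T_1}\right).
\end{equation}
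This is half the initial rate of the single-pair bound $W(C(J)^2)$.

When $I$ changes sign, the entanglement density of a random state drops to zero discontinuously. For relaxation at zero temperature ($f=0$, $T_2=2T_1$) we find $I=h[(1-p)/2]-h(p/2)$. Hence $t_*=T_1\ln2$, and the density jumps from $W(1/\sqrt2)\approx0.60$ to zero. For depolarization ($f=1/2$, $T_1=T_2$), $I$ vanishes at the hashing fidelity $(1+3q)/4\approx0.8107$~\cite{BDSW}, and the jump is from about $0.49$. By contrast, the concurrence of a single pair goes continuously to zero at its sudden death~\cite{YE}.

After $t_*$, random states need not be optimal. At zero temperature with $T_2=2T_1$, a singlet keeps the concurrence $e^{-t/T_1}$ at all times.

\subsection{Discarded qubits}

Suppose that a fraction $z$ of the qubits is discarded, and that $I>0$. Then $\Delta=n[(1-z)I-z]$. By Theorem~\ref{T1}, two blocks that make up the remainder retain $mW(C(J))+o(n)$ ebits for $z<I/(1+I)$. For $z>I/(1+I)$ their entanglement of formation is exponentially small. Without noise, $I=1$ and $W=1$, and we recover to leading order the transition at $z=1/2$ found in Ref.~\cite{HLW}.

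\section{Conclusions}

We have determined the entanglement of formation of a typical many-qubit state under arbitrary identical local noise, to leading order and on both sides of the threshold $\Delta=0$. While the coherent information is positive, the typical value across any cut is also the maximum over all initial states. It equals the value obtained when only the smaller side is noisy. For dephasing this settles the optimum at all times. The decay constant $2/\ln2$ of a Bell pair is replaced by $1/\ln2$, which is the best possible.

Several questions remain. We have not found the optimum over initial states when $I\le0$, nor the behavior in the window $\Delta=o(n)$. Our lower bounds concern the entanglement of formation and the cost of preparing one copy of the noisy register. They do not determine the cost per copy of many such registers. The qubits were taken to be uncoupled during the decay, so the revivals found in Ref.~\cite{AM} at finite coupling lie outside our analysis. Finally, Haar-random states cannot be prepared efficiently, and it would be useful to know whether small circuits can reach the same optimum.

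\end{document}
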